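# Low-rank geometry of two-qudit perfect entanglers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the perfect entangler of two qudits that is closest to the variety of local operators, for every local dimension $d$. It is unique up to local equivalence, it rotates a single plane, and its distance is given by an eigenvalue of a $2\times2$ matrix. For $d=2$ it reduces to the known optimum $\sqrt{i\mathrm{SWAP}}$. For approximants of operator Schmidt rank $k$ and large $d$, we show that the least squared distance has plateaus of heights $4$, $3$ and $2$, with transitions at $k$ of order $\sqrt d$ and $d$. We also determine the best average gate fidelity with which any perfect entangler can be approximated by a gate of rank $k$, or by a separable channel. Separable channels, which include all LOCC protocols, obey the same sharp bound as local gates: about $78.3\%$ for qubits, $83.9\%$ for qutrits and $88.6\%$ for $d=4$.

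## Introduction

A perfect entangler is a gate that sends some product state to a maximally entangled state [1,2]. This property concerns one input, whereas the error of an implementation is usually averaged over all inputs. It is therefore natural to ask how much nonlocality the property forces on the operator as a whole.

For two qubits the question can be studied in the Weyl chamber, where the perfect entanglers form a polyhedron [2] and the operator Schmidt spectrum is explicit [3]. Balada Gaggioli [4] posed it as a distance problem to the determinantal varieties of low operator Schmidt rank. That work shows that the least squared distance from a perfect entangler to the rank-1 variety is $\frac52-\sqrt2$, attained by $\sqrt{i\mathrm{SWAP}}$. It deduces the sharp bound $(5+2\sqrt2)/10$ on the fidelity of a local approximation. Hart [5] has since obtained sharp relations between entangling capability and gate-cutting cost, also for two qubits.

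In higher dimensions, the distance to local gates was introduced as a strength measure in Ref. [6]. Brahmachari et al. [7] bounded it through the leading Schmidt term and studied the gates that are *farthest* from local ones. Stahlke and Griffiths [8] related operator Schmidt rank to the entanglement needed for an exact implementation. Kian and Moslehian [9] determined which changes of the Schmidt rank of a state are possible with a gate of given rank. To our knowledge, the *closest* perfect entangler has not been identified for any $d>2$, and Ref. [4] names the extension to qudits as an open challenge. There is no longer a three-dimensional chamber to optimize over, and the leading Schmidt operators need not be proportional to unitaries.

Here we solve the problem for all $d$ without parametrizing the gates. We obtain the exact rank-1 distance and all its minimizers (Theorem 2), the asymptotic plateaus at higher rank (Theorem 3), and sharp fidelity bounds for gates of any rank (Theorem 4) and for separable channels (Theorem 5). The two-qubit distance and fidelity bounds of Ref. [4] are the case $d=2$, $k=1$.

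## I. Framework

### A. Operator Schmidt decomposition

We work on $\mathbb C^d\otimes\mathbb C^d$ with $d\ge2$, and put
$$c=1/\sqrt d .$$
The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector or the Frobenius norm of an operator. We write $H_{uv}=\langle u|H|v\rangle$, $uv^\dagger=|u\rangle\langle v|$ and $\operatorname{Re}H=(H+H^\dagger)/2$.

An operator can be expanded as $U=\sum_j s_jA_j\otimes B_j$ with orthonormal families $\{A_j\}$, $\{B_j\}$ and $s_0\ge s_1\ge\dots\ge0$. By its *rank* we always mean the number of nonzero $s_j$. For a gate, $\sum_js_j^2=d^2$. Two gates are *locally equivalent* if they differ by product unitaries on the left and right.

A maximally entangled state $y$ has $d$ Schmidt coefficients equal to $c$. Hence
$$|\langle y|v\rangle|\le\sqrt{k/d}\,\|v\| \tag{1}$$
for every vector $v$ of Schmidt rank at most $k$. An operator of rank $k$ maps product vectors to such vectors.

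### B. Determinantal geometry

Following Ref. [4], let $\mathcal D_k$ be the variety of all operators of rank at most $k$. The Eckart–Young theorem [10] gives the determinantal cost
$$\delta_k(U)^2=\min_{M\in\mathcal D_k}\|U-M\|^2=\sum_{j\ge k}s_j^2 .$$
We study
$$\Delta_k(d)=\min\{\delta_k(U)^2:\ U\text{ a perfect entangler}\}.$$
The generalized CNOT is a perfect entangler of rank $d$, so $\Delta_k(d)=0$ for $k\ge d$.

## II. The entangling rotation

Let $x,y$ be unit vectors with $t=\langle x|y\rangle\in[0,1)$, and write $y=tx+\sqrt{1-t^2}\,\phi$. The *rotation from $x$ to $y$* sends $x\mapsto y$ and $\phi\mapsto t\phi-\sqrt{1-t^2}\,x$, and fixes all vectors orthogonal to both.

The next inequality follows from Horn's description of the diagonals of unitary matrices [11]. We include a proof because we need the equality case.

**Lemma 1.** *Let $W$ be a unitary on $\mathbb C^D$, let $x$ be a unit vector, and let $t=|W_{xx}|<1$. Then $|\operatorname{Tr}W|\le D-2+2t$. If $t>0$ and $\operatorname{Re}\operatorname{Tr}W=D-2+2t$, then $W$ is the rotation from $x$ to $Wx$.*

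*Proof.* Write $Wx=W_{xx}x+\sqrt{1-t^2}\,\phi$ with $\phi\perp x$. Since $W\phi\perp Wx$, we have $|W_{\phi\phi}|\le t$. In an orthonormal basis containing $x$ and $\phi$, the remaining diagonal entries have modulus at most $1$. In the equality case those entries equal $1$ and $W_{xx}=W_{\phi\phi}=t$. Then $W$ acts only on the plane of $x$ and $\phi$, and $W\phi\perp Wx$ determines $W\phi$. ∎

Define $G_d$ as the rotation from $|00\rangle$ to $\Phi=c\sum_{i=0}^{d-1}|ii\rangle$. Any rotation from a product state $a\otimes b$ to a maximally entangled state $y$ with overlap $c$ is locally equivalent to $G_d$. Indeed, write $y=c\sum_ia_i\otimes b_i$ in orthonormal bases with $a_0=a$. The overlap then forces $b_0=b$.

**Theorem 1.** *Let $\lambda_+>\lambda_-$ be the eigenvalues of*
$$T_d=\begin{pmatrix}c&\sqrt{d-1}\\[2pt] \sqrt{d-1}&\;d-1-\dfrac{1-c}{d-1}\end{pmatrix}.$$
*The operator Schmidt coefficients of $G_d$ are $s_0=\lambda_+$, together with $|\lambda_-|$, the value $c$ with multiplicity $2(d-1)$, and the value $(1-c)/(d-1)$ with multiplicity $d(d-2)$.*

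The proof is in Appendix A.

**Example 1 (Qubits and qutrits).** The gate $G_2$ rotates the plane of $|00\rangle$ and $|11\rangle$ by $\pi/4$, so it is locally equivalent to $\sqrt{i\mathrm{SWAP}}$. Here $\lambda_+=1+1/\sqrt2$ and $\delta_1^2=\frac52-\sqrt2$. For $G_3$ we get $\lambda_+\approx2.7215$ and $\delta_1^2\approx1.594$. The vector $(1,\sqrt{d-1})$, which represents the identity operator, is an eigenvector of $T_d$ only for $d=2$. For $d\ge3$ the best product approximation to $G_d$ is therefore not a multiple of a local gate.

## III. Cost of perfect entanglers

**Theorem 2.** *For every $d\ge2$, every perfect entangler $U$ on $\mathbb C^d\otimes\mathbb C^d$ satisfies*
$$\delta_1(U)^2\ \ge\ \Delta_1(d)=d^2-\lambda_+^2 ,$$
*with equality if and only if $U$ is locally equivalent to $G_d$. As $d\to\infty$,*
$$\Delta_1(d)=4-4/\sqrt d+O(1/d).$$

Appendix B contains the proof. For $d\ge3$, Lemma 1 is not enough, since the approximant can have any singular values. We first show that a gate which competes with $G_d$ has well-conditioned leading Schmidt operators. We then average these operators over the local unitaries that preserve the product input up to a phase. Finally, we show that any departure from this average costs more than it gains.

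### A. Different ranks, different costs

For qubits, rank $2$ already contains a perfect entangler. For qudits there is a range of intermediate ranks.

**Theorem 3.** *Let $2\le k<d$ and $k_0=\lceil2\sqrt d\,\rceil$. Then*
$$\Delta_k(d)\ \ge\ \max\Big\{3-\frac{21k}{\sqrt d},\ \ 2-\frac{7k}{d},\ \ 1-\frac kd\Big\}.$$
*Conversely, $\Delta_k(d)\le4\big(1-\sqrt{k/d}\,\big)$ and*
$$\Delta_k(d)\ \le\ \begin{cases}3-\lfloor k^2/4\rfloor/d,& k<k_0,\\[2pt] 2-(k-k_0)/d,& k\ge k_0.\end{cases}$$

We prove this in Appendix C. Together with Theorem 2, it gives the following limits as $d\to\infty$.

| Rank $k=k(d)$ | Limit of $\Delta_k(d)$ |
|---|---|
| $k=1$ | $4$ |
| $k\ge2$ and $k=o(\sqrt d)$ | $3$ |
| $k\ge2\sqrt d$ and $k=o(d)$ | $2$ |
| $k/d\to1$ | $0$ |

The upper bounds show that both intermediate plateaus end at the stated scales: the limit $3$ requires $k=o(\sqrt d)$, and the limit $2$ requires $k=o(d)$. Inspecting only the entangled output would give the lower bound $1-k/d$. The additional cost comes from the unitarity of the target.

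### B. Fidelity bounds

In this subsection the space may be $\mathbb C^d\otimes\mathbb C^n$ with any $n\ge d$, and $D=dn$. Maximally entangled states still have $d$ equal Schmidt coefficients, so Eq. (1) holds. A channel with Kraus operators $M_j$ approximates $U$ with average gate fidelity [12]
$$F_{\rm avg}=\frac{\sum_j|\operatorname{Tr}(U^\dagger M_j)|^2+D}{D(D+1)} .$$

**Theorem 4.** *Let $1\le k<d$. The maximum of $F_{\rm avg}$ over perfect entanglers $U$ and unitaries $V$ of rank at most $k$ is*
$$F_k=\frac{\big(D-2+2\sqrt{k/d}\,\big)^2+D}{D(D+1)} .$$

*Proof.* Let $x$ be a product state with $Ux$ maximally entangled. By Eq. (1), $|(V^\dagger U)_{xx}|\le\sqrt{k/d}$, and Lemma 1 gives the upper bound.

For attainment, let $\Phi_k=k^{-1/2}\sum_{i<k}|ii\rangle$. A local gate followed by a controlled shift with $k$ control blocks gives a unitary $V$ of rank at most $k$ with $V|00\rangle=\Phi_k$, as in Ref. [9]. Let $R$ be the rotation from $\Phi_k$ to $\Phi$. Then $U=RV$ is a perfect entangler and $\operatorname{Tr}(V^\dagger U)=D-2+2\sqrt{k/d}$. ∎

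Distant parties can also measure, use local ancillas and communicate classically. Every such LOCC protocol is a *separable channel*, meaning that it has product Kraus operators. These operators need not be multiples of unitaries, and Example 1 shows that non-unitary product operators can approximate $G_d$ better than local gates do. Trace preservation removes this advantage completely.

**Theorem 5.** *No separable channel approximates a perfect entangler on $\mathbb C^d\otimes\mathbb C^n$ with average gate fidelity above*
$$F_1=\frac{\big(D-2+2/\sqrt d\,\big)^2+D}{D(D+1)} .$$
*The bound is attained when the target is the rotation from $|00\rangle$ to $\Phi$ and the channel is the identity.*

The proof is in Appendix D. Thus $F_1$ is the smallest threshold above which a measured fidelity certifies a non-separable implementation, whichever perfect entangler is the target. For $n=d$ the closed forms give these values.

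| $d$ | $\Delta_1(d)$ | $F_1$ |
|---|---|---|
| 2 | 1.086 | 0.7828 |
| 3 | 1.594 | 0.8389 |
| 4 | 1.900 | 0.8860 |

## Conclusion

The special role of $\sqrt{i\mathrm{SWAP}}$ does not depend on the Weyl chamber. In every dimension, the least nonlocal perfect entangler is the rotation of one plane, and it also saturates the fidelity bound for separable channels. Its squared distance from the local operators stays below $4$ while its squared norm is $d^2$. Higher-rank approximants reveal a scale $\sqrt d$ that has no visible counterpart for qubits.

We have not found the exact value of $\Delta_k(d)$ for $2\le k<d$, or the shape of the transitions at $k\asymp\sqrt d$ and $k\asymp d$. The constants $21$ and $7$ in Theorem 3 are not optimized. Our proof of Theorem 2 uses equal local dimensions, and the unequal case of that theorem remains open.

## Appendix A: Proof of the Schmidt spectrum

Let $E_{ij}=|i\rangle\langle j|$. By definition,
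$$G_d=I-(1-c)\Big(E_{00}\otimes E_{00}+\frac1{d-1}\sum_{i,j\ge1}E_{ij}\otimes E_{ij}\Big)+c\sum_{i\ge1}\big(E_{i0}\otimes E_{i0}-E_{0i}\otimes E_{0i}\big).$$
The last sum gives $2(d-1)$ coefficients equal to $c$.

The sum over $i,j\ge1$ equals $\sum_lO_l\otimes O_l$ for any orthonormal basis $\{O_l\}$ of the real $(d-1)\times(d-1)$ matrices. Choose $O_1=(I-E_{00})/\sqrt{d-1}$. The other $d(d-2)$ basis elements give coefficients $(1-c)/(d-1)$. Since $I=(E_{00}+\sqrt{d-1}\,O_1)^{\otimes2}$, the remaining block, in the basis $E_{00},O_1$, is $T_d$.

Testing $T_d$ on the unit vector $(1,\sqrt{d-1})/\sqrt d$ gives
$$\lambda_+\ge d-\frac{2(1-c)}d>1. \tag{A1}$$
Also $\lambda_+>|\lambda_-|$, because $\operatorname{Tr}T_d>0$. Hence $s_0=\lambda_+$, which proves Theorem 1. ∎

For the asymptotics, note that $\lambda_+=d+O(1/d)$ and $\det T_d=-(1-c)\big(d-1+\frac c{d-1}\big)$. So $\lambda_-^2=(1-c)^2+O(1/d)$. Summing the squares of the non-leading coefficients gives
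$$d^2-\lambda_+^2=2(1-c)^2+2(1-c^2)+O(1/d)=4(1-c)+O(1/d).$$

## Appendix B: Proof of the rank-1 threshold

Let $U$ be a perfect entangler with $s_0=s_0(U)\ge\lambda_+$. It suffices to show that $U$ is locally equivalent to $G_d$.

For $d=2$ this is the result of Ref. [4]. It also follows from Lemma 1. By the Cartan decomposition [1,2], the leading Schmidt operators can be chosen proportional to unitaries. Some local gate $V$ then has $\operatorname{Tr}(V^\dagger U)=2s_0\ge2+2c$, which by Eq. (1) is the equality case of the lemma.

From now on $d\ge3$. Equation (A1) gives $d^2-s_0^2\le4(1-c)-4(1-c)^2/d^2$. For $d=3$ this is less than $1.62$. For $d\ge4$ we use $c^2(1-c)\le1/8$. In both cases,
$$d^2-s_0^2\le\tfrac59d,\qquad s_0\ge d-0.282. \tag{B1}$$

### 1. The leading Schmidt operators

Multiply $U$ on the left by a local gate so that its leading Schmidt operators $A_0,B_0$ are positive semidefinite. Put
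$$A=cs_0A_0,\qquad B=cs_0B_0,\qquad M=A\otimes B,\qquad \kappa=d/s_0,\qquad N=I-\operatorname{Re}U\ge0 .$$
The best product approximation to $U$ is $\kappa M$, so
$$\delta_1(U)^2=\|I-\kappa M\|^2+2\kappa\operatorname{Tr}(MN). \tag{B2}$$

**Lemma 2.** *The eigenvalues $\xi_i$ of $A$ lie in $[\frac23,1]$ and satisfy $\xi_i\xi_j\ge\frac23$ for $i\ne j$. Moreover $\|I-A\|^2\le\frac19$. The same holds for $B$.*

*Proof.* For a unit vector $u$,
$$s_0(A_0)_{uu}=\operatorname{Tr}[(uu^\dagger\otimes B_0)U]\le\operatorname{Tr}B_0\le\sqrt d,$$
so $0\le A\le I$. By (B1), $\sum_i(1-\xi_i^2)=d-s_0^2/d\le\frac59$. Hence $\xi_i^2\ge\frac49$, and for $i\neq j$,
$$\xi_i^2\xi_j^2\ge1-(1-\xi_i^2)-(1-\xi_j^2)\ge\tfrac49 .$$
Finally, $(1-\xi)^2\le\frac15(1-\xi^2)$ on $[\frac23,1]$. ∎

Let $x=a\otimes b$ be a product state with $y=Ux$ maximally entangled. Define
$$t=|\langle x|y\rangle|\le c,\qquad \omega=\sqrt{1-t^2/c^2}.$$
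Let $P_a=aa^\dagger$ and $Q_a=I-P_a$. Project $A$ orthogonally onto their span:
$$A=\bar A+X,\qquad \bar A=\alpha_0P_a+\alpha_1Q_a,\qquad \alpha_0=A_{aa},\qquad \alpha_1=\frac{\operatorname{Tr}(Q_aA)}{d-1}.$$
Similarly write $B=\bar B+Y$ with $\bar B=\beta_0P_b+\beta_1Q_b$. Put
$$\bar M=\bar A\otimes\bar B,\qquad \mu_j=\alpha_j\beta_j\in[\tfrac49,1],\qquad Z=\|X\|^2+\|Y\|^2 .$$
We will show that $Z=\omega=0$.

### 2. Four estimates

**Lemma 3.** *With this notation,*
$$\|Mx\|\le\mu_0+\tfrac38Z, \tag{B3}$$
$$\|M^{-1}x\|\le\mu_0^{-1}+\tfrac{21}{16}\mu_0^{-2}Z, \tag{B4}$$
$$d\,M_{yy}\ge\mu_0+(d-1)\mu_1-\tfrac32Z-\tfrac29\omega^2, \tag{B5}$$
$$d\,(M^{-1})_{yy}\le\mu_0^{-1}+(d-1)\mu_1^{-1}+\tfrac{135}{16}Z+\tfrac12\omega^2. \tag{B6}$$

*Proof of (B3).* The spectral distribution of $A$ in the state $a$ has mean $\alpha_0$ and variance $\sigma_A^2=\|Xa\|^2$. Since $X$ is Hermitian with $X_{aa}=0$, we have $\sigma_A^2\le\frac12\|X\|^2$. Therefore
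$$\|Aa\|\le\alpha_0+\frac{\sigma_A^2}{2\alpha_0}\le\alpha_0+\tfrac38\|X\|^2 .$$
The same holds for $B$. All of $\|Aa\|,\|Bb\|,\alpha_0,\beta_0$ are at most $1$, so (B3) follows.

*Proof of (B4).* Average the identity
$$\frac{\alpha_0^2}{\xi^2}=1-\frac{2(\xi-\alpha_0)}{\alpha_0}+\frac{(\xi-\alpha_0)^2}{\alpha_0}\Big(\frac2\xi+\frac{\alpha_0}{\xi^2}\Big)$$
over the same distribution. The last bracket is at most $\frac{21}4$, so $\alpha_0^2\|A^{-1}a\|^2\le1+\frac{21}{4}\sigma_A^2/\alpha_0$. The arithmetic–geometric mean inequality gives
$$\mu_0\|M^{-1}x\|\le1+\tfrac{21}8\big(\sigma_A^2/\alpha_0+\sigma_B^2/\beta_0\big)\le1+\tfrac{21}{16}Z/\mu_0 .$$

*Proof of (B5).* Write $y=(W\otimes I)\Phi$ with $W$ unitary, and set $\hat H=WH^TW^\dagger$. Then $d\,(A\otimes B)_{yy}=\operatorname{Tr}(A\hat B)$. In particular $\operatorname{Tr}(P_a\hat P_b)=dt^2=1-\omega^2$, so $\Gamma=\hat P_b-P_a$ has norm $\sqrt2\,\omega$.

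Put $g_A=\alpha_0-\alpha_1$ and $g_B=\beta_0-\beta_1$. The operator $X$ is orthogonal to $I$ and $P_a$, and $\hat Y$ is orthogonal to $I$ and $\hat P_b$. Expanding therefore gives
$$d\,M_{yy}-\mu_0-(d-1)\mu_1=-g_Ag_B\omega^2+g_B\operatorname{Tr}(X\Gamma)-g_A\operatorname{Tr}(\hat Y\Gamma)+\operatorname{Tr}(X\hat Y). \tag{B7}$$
As $|g_A|,|g_B|\le\frac13$, the right side has modulus at most
$$\tfrac19\omega^2+\tfrac{\sqrt2}3\omega(\|X\|+\|Y\|)+\|X\|\|Y\|\le\tfrac32Z+\tfrac29\omega^2. \tag{B8}$$
Here we used $\frac{\sqrt2}3\omega r\le r^2+\frac1{18}\omega^2$ for real $r$.

*Proof of (B6).* Decompose $A^{-1}=\tilde\alpha_0P_a+\tilde\alpha_1Q_a+\tilde X$ as we did for $A$, and likewise $B^{-1}$. Since $\tilde\alpha_j\in[1,\frac32]$, we have $|\tilde\alpha_0-\tilde\alpha_1|\le\frac32\cdot\frac13$.

We claim that also $\|\tilde X\|\le\frac32\|X\|$. Let $V$ be Haar distributed among the unitaries commuting with $P_a$. Then $\mathbb E\,VAV^\dagger=\bar A$, so $\mathbb E\|[A,V]\|^2=2\|X\|^2$. Likewise $\mathbb E\|[A^{-1},V]\|^2=2\|\tilde X\|^2$. In an eigenbasis of $A$ both commutators have zero diagonal, and
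$$[A^{-1},V]_{ij}=-[A,V]_{ij}/(\xi_i\xi_j).$$
Lemma 2 now proves the claim.

Apply (B7) to the inverses. Each term in (B8) grows by at most a factor $\frac94$, so
$$d\,(M^{-1})_{yy}\le\tilde\alpha_0\tilde\beta_0+(d-1)\tilde\alpha_1\tilde\beta_1+\tfrac{27}8Z+\tfrac12\omega^2. \tag{B9}$$
By convexity, $\tilde\alpha_j\ge\alpha_j^{-1}$ and $\tilde\beta_j\ge\beta_j^{-1}$. Hence
$$\tilde\alpha_j\tilde\beta_j-\mu_j^{-1}\le\tfrac32\big[(\tilde\alpha_j-\alpha_j^{-1})+(\tilde\beta_j-\beta_j^{-1})\big].$$
Summed with weights $1$ and $d-1$, the first difference in the bracket gives $\operatorname{Tr}(A^{-1}-\bar A^{-1})$. The resolvent identity and $\operatorname{Tr}(\bar A^{-2}X)=0$ show that
$$\operatorname{Tr}(A^{-1}-\bar A^{-1})=\operatorname{Tr}(\bar A^{-1}XA^{-1}X\bar A^{-1})\le\tfrac{27}8\|X\|^2 .$$
The same holds for $B$. So replacing $\tilde\alpha_j\tilde\beta_j$ by $\mu_j^{-1}$ in (B9) adds at most $\frac{81}{16}Z$, which gives (B6). ∎

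### 3. The main inequality

**Lemma 4.** *Let $\theta=(1-c)/(1+c)$ and $C_d=\frac34c+\frac{21}{16}(1-c^2)+\frac32c^2+\frac{135}{16}c^2\theta$. Then*
$$2\operatorname{Tr}(MN)\ge2(1-c)(\mu_0+\mu_1)-C_dZ+\tfrac16c^2\omega^2 .$$

*Proof.* Since $2N=(I-U)(I-U)^\dagger$ and $(I-U)x=x-y$, we can write
$$2N=(x-y)(x-y)^\dagger+(1-t^2)S,\qquad S\ge0 .$$
Because $N$ commutes with $U$, we have $N_{yy}=N_{xx}=1-\operatorname{Re}\langle x|y\rangle$. It follows that $S_{xx}=S_{yy}=1$, and hence $|S_{xy}|\le1$. Using $1-t^2=(1-c^2)+c^2\omega^2$,
$$2\operatorname{Tr}(MN)=\langle x-y|M|x-y\rangle+(1-c^2)\operatorname{Tr}(MS)+c^2\omega^2\operatorname{Tr}(MS). \tag{B10}$$
We bound the three terms in turn.

*First term.* The vector $Mx$ is a product, so $|M_{xy}|\le c\|Mx\|$ by Eq. (1). With $M_{xx}=\mu_0$, (B3) and (B5), we obtain
$$\langle x-y|M|x-y\rangle\ge(1-c)^2\mu_0+(1-c^2)\mu_1-\big(\tfrac34c+\tfrac32c^2\big)Z-\tfrac29c^2\omega^2 .$$

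*Second term.* Let $q=\mu_1/(1+c)$ and $p=\mu_0-cq$. Note that $p\ge\frac49-\frac c{1+c}>0$. Put $K=p\,xx^\dagger+q\,yy^\dagger$. From $(M-K)M^{-1}(M-K)\ge0$ we get $M\ge2K-KM^{-1}K$, so
$$\operatorname{Tr}(MS)\ge2(p+q)-p^2(M^{-1})_{xx}-2pq\,|(M^{-1})_{xy}|-q^2(M^{-1})_{yy}.$$
The vector $M^{-1}x$ is also a product. The two middle terms therefore subtract at most
$$(p^2+2cpq)\|M^{-1}x\|=(\mu_0^2-c^2q^2)\|M^{-1}x\| .$$
Insert (B4) and (B6). The terms free of $Z$ and $\omega$ add up to
$$2\mu_0+2(1-c)q-\frac{\mu_0^2-c^2q^2}{\mu_0}-q^2\Big(\frac{c^2}{\mu_0}+\frac{1-c^2}{\mu_1}\Big)=\mu_0+\theta\mu_1 .$$
Since $(1-c^2)q^2=\theta\mu_1^2\le\theta$, we conclude that
$$(1-c^2)\operatorname{Tr}(MS)\ge(1-c^2)\mu_0+(1-c)^2\mu_1-\tfrac{21}{16}(1-c^2)Z-c^2\theta\big(\tfrac{135}{16}Z+\tfrac12\omega^2\big).$$

*Third term.* From $xx^\dagger+yy^\dagger\le(1+c)I$ we get $\operatorname{Tr}S\ge2/(1+c)=1+\theta$. As $M\ge\frac49I$, it follows that $\operatorname{Tr}(MS)\ge\frac49(1+\theta)$.

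Add the three bounds in (B10). The coefficient of $c^2\omega^2$ is $\frac49(1+\theta)-\frac29-\frac\theta2=\frac29-\frac\theta{18}\ge\frac16$. ∎

### 4. Proof of Theorem 2

The operator $M-\bar M$ is orthogonal to $I$ and $\bar M$. Since $\|A\|^2=\|B\|^2=s_0^2/d$, its squared norm is $(s_0^2/d)Z-\|X\|^2\|Y\|^2$. Lemma 2 gives $\|X\|^2,\|Y\|^2\le\frac19$, so $\|X\|^2\|Y\|^2\le Z/18$. By (B1),
$$\kappa\|M-\bar M\|^2\ge\Big(s_0-\frac d{18s_0}\Big)Z\ge(d-0.35)Z .$$
Substitute this and Lemma 4 into (B2):
$$\delta_1(U)^2\ge\Big[\|I-\kappa\bar M\|^2+2\kappa(1-c)(\mu_0+\mu_1)\Big]+\kappa\Big[(d-0.35-C_d)Z+\tfrac16c^2\omega^2\Big].$$

Choose local bases in which $a=b=|0\rangle$. The operator $I-\operatorname{Re}G_d$ is $1-c$ times the projector onto the plane of rotation. Hence the first bracket equals $\|G_d-\kappa\bar M\|^2$, which is at least $d^2-\lambda_+^2$ by Theorem 1.

In the second bracket, $C_3=7-\frac{41}{16}\sqrt3<2.57$. For $d\ge4$ we have $c\le\frac12$ and $c^2\theta\le\frac18$, so
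$$C_d\le\tfrac38+\tfrac{21}{16}+\tfrac38+\tfrac{135}{128}<3.12 .$$
Thus $d-0.35-C_d>0$ for all $d\ge3$.

We assumed $\delta_1(U)^2\le d^2-\lambda_+^2$. Therefore $Z=\omega=0$, and equality holds in Lemma 4:
$$\operatorname{Tr}(MN)=(1-c)(\mu_0+\mu_1).$$
Since $t=c$, we can write $y=U_{xx}x+\sqrt{1-c^2}\,\phi$ with $\phi$ in the range of $Q_a\otimes Q_b$. So $x$ and $\phi$ are eigenvectors of $M=\bar M$ with eigenvalues $\mu_0$ and $\mu_1$. As in Lemma 1, $N_{xx},N_{\phi\phi}\ge1-c$.

Because $M>0$ and $N\ge0$, the equality above forces $N_{xx}=N_{\phi\phi}=1-c$ and makes $N$ vanish on the orthogonal complement of $x$ and $\phi$. Hence $\operatorname{Re}\operatorname{Tr}U=d^2-2+2c$. By Lemma 1, $U$ is the rotation from $x$ to $y$, and so it is locally equivalent to $G_d$. ∎

## Appendix C: Proof of the higher-rank bounds

**Lemma 5.** *If $H$ has rank at most $r$, $y$ is maximally entangled and $w$ is a unit vector, then*
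$$|H_{yy}|\le\frac{\sqrt r}{d}\|H\|,\qquad |H_{wy}|\le\sqrt{r/d}\,\|H\| .$$

*Proof.* The largest operator Schmidt coefficient of $wy^\dagger$ is the product of the largest Schmidt coefficients of $w$ and $y$. It is at most $c$, and equals $c^2$ for $w=y$. It bounds the overlap of $wy^\dagger$ with each normalized Schmidt term of $H$. The Schmidt coefficients of $H$ sum to at most $\sqrt r\,\|H\|$. ∎

### 1. Lower bounds

Let $Ux=y$, with $x$ a product state and $y$ maximally entangled. Take $M\in\mathcal D_k$ and put
$$T=MU^\dagger,\qquad e=\|U-M\|^2=\|I-T\|^2 .$$
The vector $Ty=Mx$ has Schmidt rank at most $k$. By Eq. (1), $e\ge\|y-Mx\|^2\ge1-k/d$.

For the other two bounds consider $H=TT^\dagger-I=MM^\dagger-I$. It has rank at most $k^2+1\le\frac54k^2$, and $\|H\|\le2\sqrt e+e$. Write
$$Ty=zy+v,\qquad T^\dagger y=\bar zy+\rho w,$$
where $v,w\perp y$, $\|w\|=1$ and $\rho\ge0$. With $g=k/(d-k)$, Eq. (1) gives $|z|\le\sqrt g\,\|v\|$. Applying $TT^\dagger$ to $y$ gives
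$$\rho^2=1+H_{yy}-|z|^2,\qquad \rho\,T_{ww}=H_{wy}-\bar z\langle w|v\rangle. \tag{C1}$$
Since $T_{yw}=\rho$, the action of $I-T$ on $y$ and $w$ shows that
$$\begin{aligned}e&\ge|1-z|^2+\|v\|^2+\rho^2+|1-T_{ww}|^2\\&=2-2\operatorname{Re}z+\|v\|^2+H_{yy}+|1-T_{ww}|^2\\&\ge2-g+H_{yy}+|1-T_{ww}|^2 .\end{aligned} \tag{C2}$$

*The bound $2-7k/d$.* We may assume $k/d<2/7$ and $e\le2$. Then $g\le1.4\,k/d$, and Lemma 5 gives $|H_{yy}|\le\frac{\sqrt5}2(2+2\sqrt2)\,k/d\le5.4\,k/d$. The bound follows from (C2).

*The bound $3-21k/\sqrt d$.* Put $\gamma=k/\sqrt d$. We may assume $\gamma<1/7$ and $e\le3$. Since $k\ge2$,
$$k/d\le\gamma^2/2<\gamma/14<1/98,\qquad g\le\tfrac{98}{97}\,k/d,\qquad \|v\|^2\le3 .$$
Lemma 5 gives $|H_{yy}|\le7.25\,k/d$ and $|H_{wy}|\le7.25\gamma$. Also $|z|\,\|v\|\le3\sqrt g\le2.14\gamma$.

By (C1), $\rho^2\ge1-\frac{7.25}{98}-\frac3{97}>0.946^2$. Therefore $|T_{ww}|\le9.39\gamma/0.946\le10\gamma$. Finally $g+|H_{yy}|\le0.6\gamma$, and (C2) yields $e\ge3-20.6\gamma$.

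### 2. Upper bounds

The pair $U,V$ constructed in Theorem 4 has $\|U-V\|^2=4(1-\sqrt{k/d})$.

For the other bounds, fix integers $h\ge2$ and $0\le l\le d$. Put $h_1=\lfloor h/2\rfloor$, $h_2=\lceil h/2\rceil$ and $r=\min\{d,h_1h_2\}$. Define a controlled shift, of the block type used in Ref. [9], by
$$V|i,j\rangle=|i,\ j+h_2f(i)\bmod d\rangle,\qquad f(i)=\min\{\lfloor i/h_2\rfloor,\,h_1-1\}.$$
It has rank at most $h_1$ and fixes $x=|0,1\rangle$. Let $\chi_r=c\sum_{i<r}|ii\rangle$, and define $\chi_l$ in the same way. Then
$$V^\dagger\chi_r=c\sum_{i<r}|i,\ i\bmod h_2\rangle .$$
The vector $V^\dagger\chi_r-x$ has Schmidt rank at most $h_2$. For $h_2\ge2$ its second factor lies in a space of dimension $h_2$. For $h_2=1$ it equals $|0\rangle\otimes(c|0\rangle-|1\rangle)$.

Since $x\perp\Phi$, the operator $R=I-(x-\Phi)(x-\Phi)^\dagger$ is a unitary exchanging $x$ and $\Phi$. So $U=RV$ is a perfect entangler. The operator
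$$M=V+x(V^\dagger\chi_r-x)^\dagger+\chi_l\,x^\dagger$$
has rank at most $h_1+h_2+l=h+l$, and
$$(U-M)V^\dagger=-\Phi\Phi^\dagger+x(\Phi-\chi_r)^\dagger+(\Phi-\chi_l)x^\dagger .$$
The three terms are orthogonal, so
$$\Delta_{h+l}(d)\le3-(r+l)/d .$$
For $k<k_0$ take $h=k$ and $l=0$, so that $r=\lfloor k^2/4\rfloor$. For $k\ge k_0$ take $h=k_0$ and $l=k-k_0$, so that $r=d$. This completes the proof of Theorem 3. ∎

## Appendix D: Proof of the fidelity bound for separable channels

The key step is that separable channels give no advantage over local isometries when the target is close enough to one. We prove this first, and then apply it to a restriction of the gate.

Let $W:\mathbb C^m\otimes\mathbb C^n\to\mathbb C^d\otimes\mathbb C^n$ be an isometry, with $m\le d$. Put $L=mn$ and
$$\tau=L-\max_V\operatorname{Re}\operatorname{Tr}(V^\dagger W),$$
where $V=V_A\otimes V_B$ ranges over products of isometries.

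**Lemma 6.** *Suppose $1-\tau\ge(L+1)^{-1/2}$. Then all product operators $M_j$ with $\sum_jM_j^\dagger M_j=I$ satisfy*
$$\sum_j|\operatorname{Tr}(W^\dagger M_j)|^2\le(L-\tau)^2 .$$

*Proof.* Take a maximizing $V$, and put $\Omega=\operatorname{Re}(V^\dagger W)$ and $J=W-V\Omega$. Then $I-\Omega\ge0$ has trace $\tau$. Let $\nu\le\tau$ be its largest eigenvalue. We have
$$\|J\|^2=L-\operatorname{Tr}\Omega^2\le2\tau-\nu^2 .$$
The function $(1-\nu)^2L+\nu^2$ decreases for $\nu\le L/(L+1)$. By hypothesis $\tau$ lies in this range, and the value at $\nu=\tau$ is $2\tau+(1-\tau)^2(L+1)-1\ge2\tau$. Therefore
$$\|J\|\le(1-\nu)\sqrt L. \tag{D1}$$

Let $C=\operatorname{Tr}_B[(I\otimes V_B^\dagger)W]$. The isometry $V_A$ maximizes $\operatorname{Re}\operatorname{Tr}(V_A^\dagger C)$, so $C=V_AH$ with $H\ge0$ by the polar decomposition. Then $H=\operatorname{Tr}_B(V^\dagger W)=\operatorname{Tr}_B\Omega$, and hence $\operatorname{Tr}_B[(I\otimes V_B^\dagger)J]=0$. Thus $J$ is orthogonal to every operator $X\otimes V_B$. The same argument shows that it is orthogonal to every $V_A\otimes Y$.

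Write any product operator as $M=(\alpha V_A+X)\otimes(\beta V_B+Y)$ with $X\perp V_A$ and $Y\perp V_B$. Put $E=M-V$, $\xi=\sqrt L\,|\alpha\beta|$ and $\eta=\|X\|\|Y\|$. Then $|\operatorname{Tr}(J^\dagger M)|\le\|J\|\eta$, while
$$\begin{aligned}\|E\|^2&=L|\alpha\beta-1|^2+m|\alpha|^2\|Y\|^2+n|\beta|^2\|X\|^2+\eta^2\\&\ge(\xi-\sqrt L)^2+2\xi\eta+\eta^2=(\xi+\eta-\sqrt L)^2+2\sqrt L\,\eta .\end{aligned}$$
Using $\Omega\ge(1-\nu)I$ and (D1),
$$\operatorname{Tr}\Omega+\operatorname{Tr}(\Omega M^\dagger M)-2\operatorname{Re}\operatorname{Tr}(W^\dagger M)=\operatorname{Tr}(\Omega E^\dagger E)-2\operatorname{Re}\operatorname{Tr}(J^\dagger M)\ge0 .$$
Applying this to all complex multiples of $M$ gives
$$|\operatorname{Tr}(W^\dagger M)|^2\le\operatorname{Tr}\Omega\cdot\operatorname{Tr}(\Omega M^\dagger M).$$
Sum over $M=M_j$ and use $\operatorname{Tr}\Omega=L-\tau$. ∎

**Proof of Theorem 5.** Let $U(a\otimes b)=y$ be maximally entangled, and let $M_j$ be the product Kraus operators of the channel. Define the seminorm
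$$f(P)=\Big(\sum_j|\operatorname{Tr}(PU^\dagger M_j)|^2\Big)^{1/2}.$$
We must show that $f(I)\le D-2+2c$.

For a rank-one projector, $f\le1$. By Eq. (1), $f(P_a\otimes P_b)\le c$. Hence $f(P_a\otimes I)\le n-1+c$. With $m=d-1$, $L=mn$ and $\epsilon=1-c$, it remains to prove
$$f(Q_a\otimes I)\le L-\epsilon. \tag{D2}$$

Restrict $U$ and the $M_j$ to $a^\perp\otimes\mathbb C^n$. The restriction $W$ of $U$ is an isometry whose range is orthogonal to $y$. The restricted $M_j$ are products with $\sum_jM_j^\dagger M_j=I$.

Let $s_0$ be the largest Schmidt coefficient of $W$. Then $f(Q_a\otimes I)^2\le s_0^2\sum_j\|M_j\|^2=s_0^2L$. This gives (D2) if $L-s_0^2\ge2\epsilon$, so assume
$$L-s_0^2<2\epsilon. \tag{D3}$$

*Lower bound on $\tau$.* For any product isometry $V$, the factor $V_B$ is unitary and the first marginal of $y$ is $I/d$. So $\|V^\dagger y\|^2=1-c^2$. Let $w$ be the unit vector along $V^\dagger y$. Then $|\langle y|Vw\rangle|^2=1-c^2$ and $Ww\perp y$, so $|(V^\dagger W)_{ww}|\le c$. The other diagonal entries in a basis containing $w$ have modulus at most $1$. Hence $\tau\ge\epsilon$.

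*Upper bound on $\tau$.* Write the leading Schmidt operators of $W$ in polar form as $V_AA_0$ and $V_BB_0$. Let $V=V_A\otimes V_B$ and $N=I-\operatorname{Re}(V^\dagger W)\ge0$, so that $\tau\le\operatorname{Tr}N$. The Schmidt decomposition gives
$$\operatorname{Tr}_B[(I\otimes B_0)(I-N)]=s_0A_0,$$
and the analogous equation with the factors exchanged. Put $A=s_0A_0/\operatorname{Tr}B_0$ and $B=s_0B_0/\operatorname{Tr}A_0$. Then
$$I-A=\frac{\operatorname{Tr}_B[(I\otimes B)N]}{\operatorname{Tr}B}\ge0,\qquad I-B=\frac{\operatorname{Tr}_A[(A\otimes I)N]}{\operatorname{Tr}A}\ge0 .$$
Call their traces $u$ and $v$. Since $s_0^2=\operatorname{Tr}A\operatorname{Tr}B=(m-u)(n-v)$, condition (D3) reads
$$u(n-v)+mv<2\epsilon .$$
It gives $v<2\epsilon/m=2c^2/(1+c)<1$. Then $n-v\ge m$, and so $u+v<2\epsilon/m$. Using $A\ge(1-u)I$ and $B\ge(1-v)I$,
$$(2-u-v)\operatorname{Tr}N\le\operatorname{Tr}[(I\otimes B+A\otimes I)N]=u(n-v)+v(m-u)<2\epsilon .$$
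Therefore $\tau<\epsilon/(1-\epsilon/m)$, which is equivalent to
$$1-\tau>\frac c{1+c-c^2}.$$

*Application of Lemma 6.* Its hypothesis now holds provided $c^2(L+1)\ge(1+c-c^2)^2$. The left side is at least $d-1+1/d$. For $d\ge3$ this exceeds $25/16$, the largest possible value of the right side. For $d=2$ it equals $3/2$, while the right side is $\frac34+\frac1{\sqrt2}<\frac32$.

Lemma 6 gives $f(Q_a\otimes I)\le L-\tau\le L-\epsilon$, which is (D2). The rotation from $|00\rangle$ to $\Phi$ has trace $D-2+2c$, so the bound is attained. ∎
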